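# The modular variety of hyperelliptic curves of arbitrary genus

Claude

*Autonomous unpublished manuscript*

## Introduction

The Jacobians of smooth hyperelliptic curves of genus $g\ge2$ form a subvariety of dimension $2g-1$ of $\mathcal H_g/\Gamma_g[2]$. The modular group permutes its components transitively. Let
$$X\subset\overline{\mathcal H_g/\Gamma_g[2]}$$
be the closure of one component in the Satake compactification. Let $\mathcal A$ be the ring of restrictions to $X$ of Siegel modular forms of even weight on $\Gamma_g[2]$.

For $g=3$, Freitag and Salvati Manni [FS, 5.8] proved that $X$ and $\mathcal A$ are normal and that $\mathcal A$ is generated in weight two. They also found the equations and the Hilbert function. Their proof uses Runge's results on genus three and computer algebra. The case $g=2$ is due to Igusa [Ig1].

Here we treat all genera. A perfect matching $\mu$ of the $2g+2$ branch points gives the reciprocal Specht polynomial
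$$w_\mu=\prod_{\{i<j\}\in\mu}(x_i-x_j)^{-1}.$$
Let $R$ be the graded ring generated by the $w_\mu$. Our main result (4.2) is the following.

*For every $g$ the variety $X$ is normal and has rational singularities. It equals $\operatorname{proj}R$, and degree one corresponds to weight four. The ring $R$ is normal and Cohen–Macaulay. Its relations are generated by two explicit families of quadrics (3.1), and its Hilbert function is an explicit polynomial (2.4).*

Thus $X$ is the image of the GIT quotient $(P^1)^{2g+2}/\!/\mathrm{SL}(2)$, embedded by all Specht polynomials, under the standard Cremona transformation.

The statements about $\mathcal A$ do not hold in all genera. We determine where they fail (5.4, 5.5).

*The subring of $\mathcal A$ of weights divisible by four is normal, and then equal to $R$, if and only if $g\le15$. The ring $\mathcal A$ is generated in weight two if and only if $g\le3$.*

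We do not decide whether the whole ring $\mathcal A$ is normal for $4\le g\le15$.

In arbitrary genus, the Torelli map on $\bar M_{0,2g+2}$ was described by conformal blocks in [AGS]. The normalization of its image was related to a GIT quotient in [GG]. Codogni [Co] studied the Satake closure along the indecomposable part of the first boundary stratum. Cléry and van der Geer [CG] determined the ring of hyperelliptic modular forms of genus three and level one. Like them, we use Kawamata–Viehweg vanishing on $\bar M_{0,n}$. The use of coloured graphs for the relations follows the treatment of the GIT quotient in [HMSV].

## 1. Points on a line and matchings

Let $I$ be an ordered set of $n=2g+2$ elements. In sections 1–3 we allow $g=1$. Let $\bar M=\bar M_I$ be the space of stable rational curves marked by $I$. For $\#I=2$ we take a point. We represent the marked points by columns $(a_i,b_i)$ and put
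$$p_{ij}=a_ib_j-a_jb_i,\qquad w_{ij}=p_{ij}^{-1}.$$

A *cut* is a decomposition $I=S\sqcup S^c$ into non-empty sets. We denote it by either side. A cut is *proper* if both sides have at least two elements, and then it defines a boundary divisor $D_S$. The sum $D$ of these divisors has simple normal crossings. Let $K$ be the canonical class and $\psi_i$ the cotangent classes. To a rational valued function $b$ on cuts we attach the class
$$[b]=\frac12\sum_i b(\{i\})\psi_i-\frac12\sum_{S\text{ proper}}b(S)D_S .$$

For $T\subset I$ let $\sigma_T(S)$ be $1$ if $T$ meets both sides of the cut, and $0$ otherwise. If $\#T$ is even, let $\chi_T(S)\in\{0,1\}$ be the parity of $\#(S\cap T)$. We put $\chi=\chi_I$, and $\delta_P=\sum_{e\in P}\sigma_e$ for a set $P$ of pairs.

We need the following standard facts, see [Ke], [KM], [Ka].

a) The Picard group is torsion free and the $\psi_i$ are nef. The class $K+D=[2]$ is ample, and it is a combination of the $D_S$ with positive rational coefficients.

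b) One has $[\sigma_T]=0$ for $\#T=2$. For $\#T\ge3$, the class $[2\sigma_T]$ is the pull-back of $K+D$ from $\bar M_T$. Hence every $[\sigma_T]$ is nef.

c) A Laurent monomial $\prod w_{ij}^{e_{ij}}$ of degree zero in each column is a unit outside $D$. Its order along $D_S$ is $\frac12\sum e_{ij}\sigma_{\{i,j\}}(S)$.

d) Forgetful maps $\phi$ satisfy $\phi_*\mathcal O=\mathcal O$ and $R^k\phi_*\mathcal O=0$ for $k>0$.

By c), the products $w_\mu=\prod_{\{i<j\}\in\mu}w_{ij}$ are sections of a line bundle $L=L_I$ of class $[\chi]$, with zero divisors
$$\tfrac12\sum(\delta_\mu-\chi)(S)\,D_S .$$
For a partial matching $P$, with set $T$ of unmatched elements, we define
$$L_P=L\Bigl(-\tfrac12\sum(\delta_P+\chi_T-\chi)(S)\,D_S\Bigr).$$
Its class is $[\chi_T]$. The empty matching gives $L$, and a perfect matching gives $w_\mu\mathcal O$.

Suppose $T\neq\emptyset$ and let $i$ be its smallest element. For $J\subset T-\{i\}$, let $E_J$ be the sum of the $D_S$ with $\chi_T(S)=0$ and $\sigma_{J\cup\{i\}}(S)=1$.

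**1.1 Lemma.** *One has $L_P(-E_{\{j\}})=L_{P\cup\{\{i,j\}\}}$, and there is a finite exact sequence*
$$\cdots\to\bigoplus_{\#J=2}L_P(-E_J)\to\bigoplus_{\#J=1}L_P(-E_J)\to L_P\to0 .$$

**Corollary.** *The sections $w_\mu$ with $\mu\supset P$ generate $L_P$. In particular every $[\chi_T]$ is nef.*

*Proof.* The function $\sigma_{\{i,j\}}+\chi_{T-\{i,j\}}-\chi_T$ is $2$ on the cuts occurring in $E_{\{j\}}$ and $0$ on all others. This gives the first assertion.

In the dual tree of a stable curve, call an edge or leg odd if its cut has $\chi_T=1$. An even number of odd edges and legs meet at each vertex. Starting at the leg $i$ and following odd edges, we therefore reach another leg $j\in T$. The curve does not lie on $E_{\{j\}}$.

So the local equations of the $E_{\{j\}}$ are monomials which generate the unit ideal. The equations of the $E_J$ are their least common multiples. The sequence is the Taylor resolution of this monomial ideal, tensored with $L_P$. ∎

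We say that a line bundle has *defect at most $e$* if its class is $[2+b]$, where $0\le b-b'\le e$ for some $b'$ with $[b']$ nef. We call a sheaf *acyclic* if its higher cohomology vanishes.

**1.2 Lemma.** *A line bundle of defect less than $2$ is acyclic.*

*Proof.* Since the $\psi_i$ are nef, the class has the form $K+\sum c_SD_S+N$ with $0<c_S\le1$ and $N$ nef. Move a small multiple of the ample boundary divisor in a) from the sum to $N$. Then $0<c_S<1$ and $N$ is ample, so the Kawamata–Viehweg theorem applies. ∎

The class of $L_P(-E_J)$ is $[b_J]$, where $b_J=\chi_T+2(1-\chi_T)\sigma_{J\cup\{i\}}$. We have
$$0\le b_J-\sigma_{J\cup\{i\}}\le1. \tag{1}$$
For $\#J=2$ there is a better estimate. Let $e$ run over the three pairs in $J\cup\{i\}$. A cut separates either none or two of them. Hence
$$b'=\tfrac13\sum_e(\sigma_e+\chi_{T-e})=\chi_T+\tfrac43(1-\chi_T)\sigma_{J\cup\{i\}}$$
has nef class, and
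$$0\le b_J-b'\le\tfrac23. \tag{2}$$

Let $V=V_I$ have a basis $W_\mu$ indexed by the perfect matchings. We let $W_\mu$ act on sections by multiplication with $w_\mu$.

**1.3 Proposition.** *If $\mathcal F$ has defect less than $1$, then $V\otimes H^0(\mathcal F)\to H^0(\mathcal F\otimes L)$ is surjective.*

*Proof.* Tensor 1.1 with $\mathcal F$. All terms are acyclic by (1) and 1.2, so the sequence of global sections is exact. Hence
$$H^0(\mathcal F\otimes L_P)=\sum_jH^0(\mathcal F\otimes L_{P\cup\{\{i,j\}\}}).$$
Apply this repeatedly, starting with $P=\emptyset$. ∎

## 2. The structure of the ring of sections

We now define
$$R_r=R_r(I)=H^0(\bar M,L^r),\qquad R=\bigoplus_{r\ge0}R_r .$$
By 2.3 below this is the ring of the introduction. Let $D_{\rm ev}$ be the sum of the $D_S$ with $\#S$ even, and let $D_{\rm odd}=D-D_{\rm ev}$. For $r\ge1$ put
$$\mathcal C_r=L^r(-D_{\rm ev}),\qquad C_r=C_r(I)=H^0(\mathcal C_r).$$
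For $I=\{i,j\}$ we set $C_r=R_r=\mathbb Cw_{ij}^r$.

The class of $\mathcal C_r$ is $[2+(r-2)\chi]$. In particular $C_2$ is the space of logarithmic top forms, whose structure is known ([BCS], [HP]). A cyclic ordering $c=(c_1,\dots,c_n)$ gives the Parke–Taylor function
$$w(c)=w_{c_1c_2}w_{c_2c_3}\cdots w_{c_nc_1}\in C_2 .$$
Up to sign this is a product of two of the $w_\mu$. For fixed $x\ne y$, the $(n-2)!$ functions $w(x,\gamma,y)$ form a basis of $C_2$. The others are given by the relations of Kleiss and Kuijf [KK],
$$w(x,\alpha,y,\beta)=(-1)^{\#\beta}\sum_\gamma w(x,\gamma,y). \tag{3}$$
Here $\gamma$ runs over the shuffles of the word $\alpha$ with the reverse of $\beta$.

**2.1 Lemma.** *Let $n\ge4$. All $\mathcal C_r$ with $r\ge1$ are acyclic, and $C_1=0$. The $\operatorname{Sym}V$-module $\bigoplus_{r\ge2}C_r$ has generators in degree $2$ and defining relations in degree $3$.*

*Proof.* For $r=1$ we use Kapranov's map $f:\bar M\to P^{2g-1}$ attached to one marked point [Ka]. Represent each cut by the side $S$ not containing this point, and put $s=\#S$. For $s\ge3$, the divisor $D_S$ arises by blowing up a smooth centre of codimension $s-1$ which lies in no earlier exceptional divisor. Thus $K=-2gH+\sum(s-2)D_S$, where $H$ is the hyperplane class.

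Twice the class of $\mathcal C_1$ is $K+D_{\rm odd}$. Therefore
$$\mathcal C_1=\mathcal O\Bigl(-gH+\sum\Bigl\lceil\frac{s-2}2\Bigr\rceil D_S\Bigr).$$
The coefficient of $D_S$ lies between $0$ and $s-2$. Descending one blow-up at a time, we get $Rf_*\mathcal C_1=\mathcal O(-g)$. This sheaf has no cohomology on $P^{2g-1}$.

For $r\ge2$ the defect of $\mathcal C_r$ is $0$. So 1.2 gives acyclicity and 1.3 gives the generators.

For the relations let $\mathcal K=\ker(V\otimes\mathcal O\to L)$. Then $H^0(\mathcal K\otimes\mathcal C_r)$ is the kernel of $V\otimes C_r\to C_{r+1}$. It suffices to show that
$$V\otimes H^0(\mathcal K\otimes\mathcal C_r)\longrightarrow H^0(\mathcal K\otimes\mathcal C_{r+1}) \tag{4}$$
is surjective for $r\ge2$.

Build each perfect matching by successively choosing the partner of the smallest unmatched element. This factors $V\otimes\mathcal O\to L$ into direct sums of the surjections in 1.1. So $\mathcal K$ has a filtration whose quotients are their kernels $\mathcal K_P$.

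The sheaf $\mathcal K_P\otimes\mathcal C_r$ is resolved by sums of the acyclic sheaves $L_P(-E_J)\otimes\mathcal C_r$ with $\#J\ge2$. Hence it is acyclic, and its sections come from the terms with $\#J=2$. By (2) these terms have defect at most $2/3$, so 1.3 applies to them. This proves (4) with $\mathcal K_P$ in place of $\mathcal K$. By acyclicity the surjectivity passes to extensions. ∎

From now on a *partition* is a partition $\pi$ of $I$ into blocks of even size. We put
$$\bar M_\pi=\prod_{B\in\pi}\bar M_B,\qquad C_r(\pi)=\bigotimes_{B\in\pi}C_r(B).$$
Let $\phi_\pi:\bar M\to\bar M_\pi$ be the forgetful map. Multiplication of rational functions gives a homomorphism
$$\phi_\pi^*\bigl(\boxtimes_{B}L_B\bigr)\to L\quad\text{with zero divisor}\quad\tfrac12\sum_S\Bigl(\sum_B\chi_B(S)-\chi(S)\Bigr)D_S . \tag{5}$$
Hence we get a map $C_r(\pi)\to R_r$.

**2.2 Proposition.** *For $r\ge1$ the bundle $L^r$ is acyclic, and*
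$$R_r=\bigoplus_\pi C_r(\pi).$$
*For $\#S$ even, the sections vanishing on $D_S$ form the sum of those $C_r(\pi)$ for which $S$ is not a union of blocks of $\pi$.*

*Proof.* Suppose that $\#S$ is even and $S$ is not a union of blocks. If some $\#(S\cap B)$ is odd, then (5) vanishes on $D_S$. Otherwise $D_S$ maps into the even boundary of some $\bar M_B$. In both cases $C_r(\pi)$ vanishes on $D_S$.

We use induction on $n$. Let $\Sigma$ be a set of even cuts with $D_\Sigma=\bigcap_{S\in\Sigma}D_S\ne\emptyset$, and let $\pi(\Sigma)$ be their common refinement. If $D_S$ meets $D_\Sigma$, then $S$ splits at most one block of $\pi(\Sigma)$. So (5), taken for $\pi(\Sigma)$, is an isomorphism along $D_\Sigma$.

The map $D_\Sigma\to\bar M_{\pi(\Sigma)}$ is a product of forgetful maps. For $\Sigma\ne\emptyset$, fact d) and induction therefore show that $L^r|D_\Sigma$ is acyclic and that
$$H^0(D_\Sigma,L^r)=\bigoplus_{\pi\text{ refines }\pi(\Sigma)}C_r(\pi).$$

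Consider the complexes, with the usual alternating differentials,
$$\mathsf E^p=\bigoplus_{\#\Sigma=p}\ \bigoplus_{\pi\text{ refines }\pi(\Sigma)}C_r(\pi),\qquad \mathsf F^p=\bigoplus_{\#\Sigma=p}H^0(D_\Sigma,L^r).$$
By the first paragraph, $\mathsf E\to\mathsf F$ is a map of complexes. It is bijective for $p\ge1$.

The part of $\mathsf E$ belonging to $\pi$ is $C_r(\pi)$ tensored with the augmented cochain complex of a simplicial complex. The simplices are the sets of pairwise compatible cuts which are unions of blocks of $\pi$. If $\pi\ne\{I\}$, this simplicial complex is a cone, because a single block is compatible with all these cuts.

So the only cohomology of $\mathsf E$ is $H^0(\mathsf E)=C_r=H^0(\mathsf F)$. It follows that $\mathsf E^0\to\mathsf F^0$ is bijective as well. This gives the decomposition and the last assertion.

The Mayer–Vietoris resolution of $\mathcal O_{D_{\rm ev}}$ gives $H^k(D_{\rm ev},L^r)=H^{k+1}(\mathsf F)=0$ for $k\ge1$. Since $\mathcal C_r$ is acyclic, so is $L^r$. ∎

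**2.3 Theorem.** *The $w_\mu$ form a basis of $R_1$ and generate $R$. The ring $R$ is normal and Cohen–Macaulay, and $\operatorname{proj}R$ has rational singularities.*

*Proof.* The first sentence follows from 2.1, 2.2 and the basis of $C_2$. A full ring of sections on a smooth projective variety is normal.

The morphism $w:\bar M\to\operatorname{proj}R$ is birational, since all cross ratios occur, up to sign, among the $w_\mu/w_\nu$. Acyclicity of $L^r$ for large $r$ gives $R^kw_*\mathcal O=0$ for $k>0$. So the singularities are rational, and
$$H^k(\operatorname{proj}R,\mathcal O(r))=H^k(\bar M,L^r).$$
This group vanishes for $0<k<2g-1$ and every integer $r$. For $r>0$ use 2.2, for $r=0$ the rationality of $\bar M$, and for $r<0$ Kawamata–Viehweg vanishing for the nef and big bundle $L$. Thus $R$ is Cohen–Macaulay. ∎

For the Hilbert function we use Lee's formula [Le]. It says that the Euler characteristic of $\sum a_i\psi_i$ on $\bar M_{0,k}$, for $a_i\ge0$, is
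$$\lambda(a_1,\dots,a_k)=\sum_{\substack{\nu_i\ge0\\ \sum\nu_i\le k-3}}\frac{(k-3)!}{(k-3-\sum\nu_i)!}\prod_i\frac1{\nu_i!}\binom{a_i}{\nu_i}.$$

**2.4 Theorem.** *For all $r\ge0$ one has $\dim R_r=h(r)$, where $h$ is the polynomial determined by*
$$h(2a)=\sum_{\mathcal T}(-1)^{\#\mathrm{edges}}\sum_{0\le j_e<a}\ \prod_v\lambda\bigl(a,\dots,a,(j_e)_{e\ni v}\bigr)\qquad(a=0,1,2,\dots).$$
*Here $\mathcal T$ runs over the trees with $2g+2$ labelled legs in which each vertex has even valence at least $4$. There is one index $j_e$ for each edge. At a vertex $v$, the argument $a$ occurs once for each leg.*

*Proof.* By acyclicity, $\dim R_r$ is the Euler characteristic of $L^r$, which is a polynomial in $r$. The class of $L^{2a}$ is $a\sum\psi_i-aD_{\rm odd}$. In the Grothendieck group,
$$\mathcal O(-aD_S)=1-\sum_{0\le j<a}\mathcal O_{D_S}(-jD_S).$$
Multiply these identities over all proper odd cuts. The non-empty intersections correspond to the trees $\mathcal T$, and each is a product of one moduli space per vertex. The class $-D_S$ restricts to the sum of the two cotangent classes at the corresponding node. Now apply Lee's formula. ∎

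For $g=3$ we get $h(2)=19081-30464+13440=2057$, the dimension in weight $8$ in [FS]. For $g=4$ the series $\sum h(r)t^r$ is
$$\frac{1+937t+103933t^2+1496869t^3+4509619t^4+3430187t^5+602639t^6+13895t^7}{(1-t)^8}.$$

## 3. The quadratic relations

We allow oriented matchings, with the rule that reversing a pair changes the sign of $W_\mu$. The following quadrics vanish in $R$.

**(I)** The binomials $W_\mu W_{\mu'}-W_\nu W_{\nu'}$, where $\mu\cup\mu'=\nu\cup\nu'$ as multisets of oriented pairs.

**(II)** Let $B\subset I$ have $2k\ge4$ elements, and let $\nu,\nu'$ be perfect matchings of $I-B$. For an ordering $c$ of $B$ put
$$Q(c)=W_{\nu\cup\{(c_1,c_2),\dots,(c_{2k-1},c_{2k})\}}\;W_{\nu'\cup\{(c_2,c_3),\dots,(c_{2k},c_1)\}}.$$
With $\gamma$ as in (3), take the quadrics
$$Q(x,\alpha,y,\beta)-(-1)^{\#\beta}\sum_\gamma Q(x,\gamma,y).$$

**3.1 Theorem.** *The quadrics* (I) *and* (II) *generate the kernel of $\operatorname{Sym}V\to R$.*

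Let $\hat R$ be the quotient of $\operatorname{Sym}V$ by these quadrics. The theorem follows from the next two lemmas.

**3.2 Lemma.** *The kernel of $\hat R\to R$ is generated in degrees at most $3$.*

*Proof.* We have to show that $\operatorname{Tor}_1^{\hat R}(R,\mathbb C)$ lives in degrees at most $3$. Put $N_\pi=\bigoplus_{r\ge1}C_r(\pi)$.

If $\mu$ refines $\pi$, then $w_\mu N_\pi\subset N_\pi$. Otherwise the finest common coarsening $\pi'$ of $\pi$ and $\mu$ has fewer blocks than $\pi$. The space $w_\mu N_\pi$ vanishes on each even $D_S$ for which $S$ is not a union of blocks of $\pi'$. By 2.2, all its components belong to coarsenings of $\pi'$.

Filtering by the number of blocks, we obtain $R$ as an iterated extension of $\mathbb C$ and modules $N_\pi$. On the subquotient $N_\pi$, the variables $W_\mu$ with $\mu$ not refining $\pi$ act by zero.

If $\pi$ is a matching, then $N_\pi=w_\pi\mathbb C[w_\pi]$ has its relations in degree $2$. Otherwise $N_\pi$ is the Segre product of the modules $\bigoplus_{r\ge2}C_r(B)$ for $B\in\pi$. By 2.1, it has generators in degree $2$ and relations in degree $3$ over the Segre product of the rings $\operatorname{Sym}V_B$.

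The Segre quadrics are of type (I). So $\hat R/(W_\mu:\mu\text{ does not refine }\pi)$ is a quotient of this Segre ring. Hence $N_\pi$ has its relations in degree $3$ over $\hat R$ too. The long exact Tor sequence finishes the proof. ∎

**3.3 Lemma.** *The map $\hat R\to R$ is injective in degrees at most $3$.*

*Proof.* Degree $1$ is contained in 2.3. A monomial of degree $2$ is a disjoint union of even cycles. By (I) and (II), each cycle of length at least $4$ can be reduced to the cycles $(x,\gamma,y)$, where $x,y$ are fixed in its vertex set. The resulting monomials give a basis of $R_2$ by 2.2.

A monomial of degree $3$ is a cubic multigraph whose edges are properly coloured by $\mathbb Z/3$. Two *moves* are valid in $\hat R$. We may exchange the colours along a two-coloured cycle, and we may apply (3) to such a cycle. Moves preserve the vertex sets of the connected components. They can turn any two vertices of a two-coloured cycle into the ends of an edge of either of its colours.

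*Normal forms.* A *network* from $x$ to $y$ is a connected, properly coloured multigraph in which every vertex meets all three colours, except that $x\ne y$ both miss one colour $c$. We define *normal* networks recursively.

- A *link* from $x$ to $y$ is either a double edge, or is obtained from a normal network from $x'$ to $y'$ by adding vertices $x,y$ and edges $xy$, $xx'$, $yy'$. In the second case $xy$ has colour $c+1$, and $xx'$, $yy'$ have colour $c+2$.
- A normal network is a chain of disjoint links from $x_k$ to $y_k$, $1\le k\le l$, joined by edges $y_kx_{k+1}$ of colour $c$. Here $x_1=x$ and $y_l=y$.

*Every network reduces to normal networks.* Contract the cycles of colours $c+1,c+2$ and discard loops. Suppose that the contracted multigraph contains a circuit, passing through distinct cycles $Z_1,\dots,Z_l$ with $l\ge2$. The circuit enters and leaves $Z_k$ at distinct vertices $u_k,u_k'$. Use moves to make each $u_ku_k'$ an edge of colour $c+1$. The circuit then lifts to a cycle of colours $c,c+1$. Exchanging its colours merges $Z_1,\dots,Z_l$ into one cycle.

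Repeating this, we may assume that the contracted graph is a tree. All the contracted cycles have even length, so only those containing $x$ or $y$ can have odd degree in the tree. Hence the tree is a path from the cycle of $x$ to the cycle of $y$.

Each cycle now has an entrance $x_k$ and a different exit $y_k$. Make $x_ky_k$ an edge of colour $c+1$. The remaining vertices of that cycle, if there are any, carry a smaller network with missing colour $c+2$. Apply induction to it.

*Every monomial reduces to normal forms.* In each component $B$ of the cubic graph fix two vertices $x,y$, depending only on the set $B$. The merging procedure now ends with a tree all of whose degrees are even, that is, with a single cycle. Make $xy$ an edge, and permute the colours on $B$ so that this edge has colour $0$. The rest of the component is a network, which we reduce as above.

Write $w_G$ for the product of the $w_{ij}$ over the edges of $G$. The reduced component gives $w_{xy}w_G$ with $G$ normal. This lies in $C_3(B)$ because the graph is connected. By 2.2 it remains to prove the following.

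*For fixed $B,x,y$, the $w_G$ with $G$ normal are linearly independent.* We use induction on $\#B$, the case $\#B=2$ being clear. Suppose $\sum c_Gw_G=0$. Take $S\subset B$ with $x\in S$ and $y\notin S$, and replace the columns $j\notin S$ by $(ta_j,t^{-1}b_j)$. An edge $ij$ with $i\in S$, $j\notin S$ then contributes $\pm t/(a_ib_j)+O(t^3)$. The other edges are unchanged.

Links have no bridges. So the coefficient of $t$ involves exactly those $G$ which consist of normal networks $G'$ on $S$ and $G''$ on $B-S$, joined by one edge $ij$. Such a $G$ contributes
$$\pm c_G\,w_{G'}w_{G''}/(a_ib_j).$$
Let two copies of $\mathrm{SL}(2)$ act separately on the columns in $S$ and in $B-S$. The functions $1/(a_ib_j)$ are linearly independent over the invariants, as one sees by applying unipotent matrices and comparing poles. By induction, $c_G=0$ whenever $G$ has more than one link.

For a single link, $w_G=\pm w_{xy}w_{xx'}w_{yy'}w_{G'}$. The products $w_{xx'}w_{yy'}$ are linearly independent over the functions of the columns other than $x,y$. So induction applies again. ∎

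## 4. The Satake compactification

We use three classical facts. Write $\circ$ for the symmetric difference of sets, and put $\Delta(A)=\prod_{i<j\text{ in }A}p_{ij}$.

1) There is a Torelli morphism $\tau:\bar M\to\overline{\mathcal H_g/\Gamma_g[2]}$ with image $X$, see [FS]. It assigns to a marked curve the Jacobian of the normalization of its double cover.

2) (Thomae's formula, see [Mu].) There is a symplectic isomorphism $\eta$ from the group of even subsets of $I$ modulo complement onto $\mathbb F_2^{2g}$. To each $A\subset I$ with $\#A=g+1$ belongs an even characteristic $m(A)$, and $m(A)+m(A')=\eta(A\circ A')$. On a smooth curve, the $\vartheta[m(A)]^8$ equal $\Delta(A)^2\Delta(A^c)^2$ up to a common non-zero factor. All other thetanullwerte vanish.

3) (See [Ig2].) The $\vartheta[m]^4$ are modular forms of weight two on $\Gamma_g[2]$ without common zero on the Satake compactification. An element of $\Gamma_g[2]$ multiplies $\vartheta[m]^2$ by a factor independent of $m$ and by a sign $(-1)^{l(m)}$, where $l$ is linear.

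For $\#A=g+1$ put
$$u_A=\Delta(A)^2\Delta(A^c)^2/\Delta(I),\qquad d_A(S)=\#(S\cap A)-\#(S\cap A^c).$$
By fact c) of section 1, $u_A$ is a section of $L$ with zero divisor $\frac12\sum(d_A(S)^2-\chi(S))D_S$. We call $A$ a *transversal* of $\mu$ if it contains exactly one element of each pair.

**4.1 Lemma.** *The open set $U_\mu\subset\bar M$ where $w_\mu\ne0$ is the set where $u_A\ne0$ for all transversals $A$ of $\mu$.*

*Proof.* The section $w_\mu$ vanishes on $D_S$ if and only if $\delta_\mu(S)\ge2$. The section $u_A$ vanishes there if and only if $|d_A(S)|\ge2$. For a transversal, $d_A(S)$ is a sum of $\delta_\mu(S)$ signs, and every choice of signs occurs. ∎

In particular the $u_A$ generate $L$. By 2) and 3), the pull-back of the bundle of weight four is isomorphic to $L$, and $\vartheta[m(A)]^8$ corresponds to $u_A$.

**4.2 Theorem.** *For every $g\ge2$ the Torelli map induces an isomorphism $\operatorname{proj}R\cong X$, under which $\mathcal O(1)$ is the bundle of weight four.*

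**Corollary.** *The variety $X$ is normal with rational singularities. The $(2g+1)!!$ functions $w_\mu$ embed it as a projectively normal, arithmetically Cohen–Macaulay variety. Its ideal is generated by* (I) *and* (II)*, and its Hilbert function is given by 2.4.*

*Proof.* Let $\Omega_\mu$ be the affine open subset of the Satake compactification where $\vartheta[m(A)]^4\ne0$ for all transversals $A$ of $\mu$. By 4.1, $\tau^{-1}(\Omega_\mu)=U_\mu$. So the $\Omega_\mu$ cover $X$, and we have inclusions
$$\mathcal O(X\cap\Omega_\mu)\subset\mathcal O(U_\mu)=R[w_\mu^{-1}]_0 .$$
We have to prove equality. By 2.3, it suffices to extend each $w_\nu/w_\mu$ to a regular function on $\Omega_\mu$.

The graph $\mu\cup\nu$ is bipartite, so $\mu$ and $\nu$ have a common transversal $A$. Put
$$f=\prod_{e\in\nu}\vartheta[m(A\circ e)]^2\Big/\prod_{e\in\mu}\vartheta[m(A\circ e)]^2 .$$
In both products the characteristics add up to $(g+1)m(A)$, because $\eta(I)=0$. By 3), the product of numerator and denominator is a modular form on $\Gamma_g[2]$, and so is the square of the denominator. This square has no zero on $\Omega_\mu$, because $A\circ e$ is a transversal of $\mu$ for each $e\in\mu$. Hence $f$ is regular on $\Omega_\mu$.

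For $i\in I$, let $v_i$ be the product of the $p_{ij}$ with $j$ on the other side of $A\sqcup A^c$, divided by the product of the $p_{ij}$ with $j\ne i$ on the same side. For $e=\{i,j\}$ with $i\in A$ and $j\notin A$, cancellation gives
$$\frac{\Delta(A\circ e)\,\Delta(A^c\circ e)}{\Delta(A)\,\Delta(A^c)}=\pm v_iv_jw_{ij}^2 .$$
Multiply over the pairs of $\nu$ and divide by the product over $\mu$. Every $v_i$ cancels, and Thomae's formula gives $\tau^*f^4=(w_\nu/w_\mu)^4$. Since $\bar M$ is irreducible, $\tau^*f$ is a non-zero constant multiple of $w_\nu/w_\mu$. ∎

## 5. Restrictions of Siegel modular forms

Let $\mathcal A^{(4)}\subset\mathcal A$ be the subring of weights divisible by four. By 4.2 and Serre vanishing, it is a subring of $R$ which agrees with $R$ in large degrees. So $R$ is its normalization. By 2.3, $\mathcal A^{(4)}$ is normal if and only if it contains $R_1$. We test this at the cusps.

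Let $\gamma\in\Gamma_g$ act on $\mathbb F_2^{2g}$ by ${}^t\gamma^{-1}$. The zero-dimensional cusps of $\Gamma_g[2]$ correspond to the Lagrangian subspaces. The standard cusp corresponds to $\Lambda_0=\{m'=0\}$. For a modular form $F$ of even weight, let $c_F(\gamma\Lambda_0)$ be the constant term of $F|\gamma$. The characteristics of the thetanullwerte which do not vanish at the cusp $\Lambda$ form a coset of $\Lambda$, as one sees at $\Lambda_0$.

For each perfect matching $\mu$ choose a point $P_\mu\in\bigcap_{e\in\mu}D_e$. Its double cover has only rational components, so $\tau(P_\mu)$ is a zero-dimensional cusp. Among the $w_\nu$, only $w_\mu$ is non-zero at $P_\mu$. Among the $u_A$, exactly those with $A$ a transversal of $\mu$ are non-zero there. Hence the cusp is
$$\Lambda_\mu=\{\eta(T):\ T\text{ is a union of pairs of }\mu\}.$$
We conclude:

**5.1 Remark.** *The ring $\mathcal A^{(4)}$ is normal if and only if every function on perfect matchings has the form $\mu\mapsto c_F(\Lambda_\mu)$, with $F$ of weight four on $\Gamma_g[2]$.*

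**5.2 Lemma.** *This condition holds for $g\le15$.*

*Proof.* Let $F(Z)=\vartheta_{E_8}(2Z)$, where $\vartheta_{E_8}$ is the theta series of the $E_8$ lattice. This form is invariant under the stabilizer of $\Lambda_0$. So $c_F(\Lambda)$ depends only on $\dim(\Lambda\cap\Lambda_0)$, and it can be computed by inverting some of the diagonal variables.

On diagonal matrices $F$ is the product of the elliptic Eisenstein series $E_4(2z_j)$. Each inversion multiplies the constant term by $2^{-4}$. Therefore
$$c_F(\Lambda)=2^{-4g}\,\#(\Lambda\cap\Lambda_0)^4 .$$
One has $\#(\Lambda_\mu\cap\Lambda_\nu)=2^{z(\mu,\nu)-1}$, where $z(\mu,\nu)$ is the number of components of $\mu\cup\nu$. So the transforms of $F$ give all columns of the matrix $(16^{z(\mu,\nu)})$.

Consider all colourings of $I$ by $16$ colours. Let $f_\mu$ be the characteristic function of the colourings which are constant on each pair of $\mu$. Our matrix is the Gram matrix of the $f_\mu$. If $g+1\le16$, we can give the pairs of $\mu$ different colours, and only $f_\mu$ is non-zero at this colouring. So the $f_\mu$ are independent and the matrix is invertible. ∎

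For the converse we use singular modular forms [Fr2]: if a form of weight $k$ on a congruence subgroup has a non-zero Fourier coefficient at $T$, then $\operatorname{rank}T\le2k$.

For an isotropic subspace $U$, let $e_U(\Lambda)$ be $1$ if $U\subset\Lambda$ and $0$ otherwise. Let $\mathcal U_i$ be the span of the $e_U$ with $\dim U\le i$.

**5.3 Lemma.** *If $g\ge16$ and $F$ has weight four on $\Gamma_g[2]$, then $c_F\in\mathcal U_4$.*

*Proof.* *Step 1.* We first derive the known decomposition of the space $\mathcal U_g$ of all functions on Lagrangians (compare [St]).

In genus $i\ge1$, consider the Lagrangians on which the quadratic form ${}^tm'm''$ vanishes. They fall into two families, distinguished by $\epsilon(\Lambda)=(-1)^{i-\dim(\Lambda\cap\Lambda_0)}$. The theta group $\Gamma_{i,\vartheta}$ acts transitively on them, and $\epsilon(\gamma)=\epsilon(\gamma\Lambda_0)$ is a character. Summing over these Lagrangians, we put
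$$\ell_i(c)=\sum_\Lambda\epsilon(\Lambda)\,c\bigl(\Lambda\oplus\Lambda_0^{(g-i)}\bigr).$$

A subspace of dimension less than $i$ lies in equally many members of both families. So $\ell_i$ vanishes on $\mathcal U_{i-1}$. It does not vanish on $e_U$ for $U=\Lambda_0^{(i)}$. Thus the orthogonal complement $V_i$ of $\mathcal U_{i-1}$ in $\mathcal U_i$ is non-zero, and $\ell_i$ is non-zero on it. Put $V_0=\mathcal U_0$.

The group $\Gamma_g$ has $g+1$ orbits on pairs of Lagrangians, so the commuting algebra of $\mathcal U_g$ has dimension $g+1$. Hence $V_0,\dots,V_g$ are irreducible and pairwise non-isomorphic. The space of all $c_F$ is invariant, so it is a sum of some of the $V_i$. We have to exclude $i\ge5$.

*Step 2: $5\le i\le8$.* Restrict functions to the Lagrangians $\{(x,Bx)\}$, where $B$ is a symmetric matrix mod $2$. Expand them in the characters $B\mapsto(-1)^{\sum_{j\le k}t_{jk}B_{jk}}$. By the rank of such a character we mean the rank of the alternating matrix with entries $t_{jk}$, $j<k$.

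The Fourier series of $F$ involves terms $e^{\pi\mathrm i\operatorname{tr}(TZ)}$ with $T$ half-integral of rank at most $8$. Translation by $B$ acts on such a term by a character whose alternating matrix is $2T$ mod $2$. So $c_F$ involves only characters of rank at most $8$.

Let $x_1,\dots,x_d$ be the first components of a basis of $U$. Then $e_U$ is a combination of characters $(-1)^{\sum{}^tz_jBx_j}$, and these have rank at most $2d$. If $U$ has a basis $(x_j,0)$, all these characters occur. If also $2d\le g$, one of them has rank $2d$. Therefore $V_i$ involves a character of rank $2i\ge10$, and it is excluded.

*Step 3: $i\ge9$.* We show $\ell_i(c_F)=0$, using the minimal determinant argument of [Fr1]. Apply Siegel's $\Phi$-operator to $F$ down to genus $i$, and average over $\Gamma_{i,\vartheta}/\Gamma_i[2]$ with the character $\epsilon$. We obtain a form
$$H=\sum a(T)e^{\pi\mathrm i\operatorname{tr}(TZ)}$$
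of weight four and character $\epsilon$, whose constant term is a positive multiple of $\ell_i(c_F)$. Here $T$ is integral, and $a(T)$ is invariant under unimodular equivalence.

Suppose $H\ne0$. Let $k\le8$ be the largest rank that occurs. Choose a positive definite $k\times k$ matrix $T$ of smallest determinant with $a(T\oplus0)\ne0$. Since $k<i$, we may apply $\Phi$ until the genus is $k+1$.

An index with upper left block $T$ and non-zero coefficient has rank $k$. So it has the form
$$\begin{pmatrix}T&Tx\\{}^txT&T[x]\end{pmatrix},\qquad x\in\mathbb Q^k .$$
It is equivalent to $T'\oplus0$, where $T'$ is the Gram matrix of $T$ on the lattice $\mathbb Z^k+\mathbb Zx$. Minimality forces $x\in\mathbb Z^k$. For every integral $x$ the coefficient is $a(T\oplus0)$.

Hence the coefficient of $e^{\pi\mathrm i\operatorname{tr}(TZ_1)}$ in $H(Z_1\oplus z)$ is a non-zero multiple of
$$\theta(z)=\sum_{x\in\mathbb Z^k}e^{\pi\mathrm iT[x]z}.$$
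For $k=0$ this means $\theta=1$. The inversion of the last variable has $\epsilon=-1$, so $\theta(-1/z)=-z^4\theta(z)$. At $z=\mathrm i$ this contradicts $\theta(\mathrm i)>0$. Thus $H=0$. ∎

**5.4 Theorem.** *For $2\le g\le15$ one has $\mathcal A^{(4)}=R$. For $g\ge16$ neither $\mathcal A^{(4)}$ nor $\mathcal A$ is normal.*

*Proof.* The first assertion follows from 5.1 and 5.2.

Let $g\ge16$. For a permutation $s$ of $\{1,\dots,g+1\}$, let $\mu_s$ match $j$ with $g+1+s(j)$. Let $U$ be spanned by $\eta(T_1),\dots,\eta(T_4)$. Membership in $T_1,\dots,T_4$ colours $I$ with at most $16$ colours. We have $U\subset\Lambda_\mu$ if and only if this colouring is constant on each pair of $\mu$.

So $\sum_s\operatorname{sgn}(s)\,e_U(\Lambda_{\mu_s})$ is the determinant of the matrix which records whether $j$ and $g+1+k$ have the same colour. Since $g+1>16$, two rows agree and the determinant is zero. By 5.3,
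$$\sum_s\operatorname{sgn}(s)\,c_F(\Lambda_{\mu_s})=0$$
for every $F$ of weight four. So $\mathcal A^{(4)}$ is not normal, by 5.1. Then $\mathcal A$ is not normal either, because Veronese subrings of a normal ring are normal. ∎

**5.5 Proposition.** *The ring $\mathcal A$ is generated in weight two if and only if $g\le3$.*

*Proof.* For $g\le3$ see [Ig1] and [FS]. Let $g\ge4$. Fix a matching of all but ten elements of $I$, and consider its $945$ completions. The corresponding submatrix of $(16^{z(\mu,\nu)})$ is a multiple of the matrix for $g=4$, so it is invertible. Thus forms of weight four take arbitrary values at these $945$ cusps.

Three matchings which agree outside four points give the three cusps of a one-dimensional boundary component. The values of a form of weight two at these cusps add up to zero, because $\mathrm{SL}(2,\mathbb Z)$ has no non-zero form of weight two. These relations express all $945$ values through the values at the $42$ non-crossing matchings of the ten points. Products of two forms of weight two therefore give a space of values of dimension at most $\binom{43}2=903<945$. ∎
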